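\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{bij}{Bijection}
\newtheorem{rem}{Remark}
\newtheorem*{sorting}{Sorting operation}
\newtheorem*{rotation}{Rotation}
\newtheorem*{example}{Example}

\newcommand{\cP}{\mathcal P}
\newcommand{\join}{\operatorname{join}}

\title{A bijection between face-coloured maps of any genus and plane trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The method of orthogonal polynomials counts maps with prescribed vertex degrees and $N$-coloured faces, on all orientable surfaces at once, by a recursion that describes a family of plane trees. We construct a bijection between the maps and these trees, for every $N$ and all degrees. Bijections were known for one colour (Fusy and Guitter) and for one vertex (Lass, Goulden and Nica, Bernardi). We obtain a bijective proof of the discrete string equations, including the discrete Painlev\'e~I equation for $4$-valent maps. The construction combines two sliding operations, one on maps of arbitrary genus and one on trees, and it runs in polynomial time.
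\end{abstract}

\section{Introduction}

\textbf{Context.}
A map is a connected graph drawn on a closed oriented surface and cutting it into discs (see Section~\ref{sec:def}). The classical way of counting maps of all genera with prescribed degrees is the method of orthogonal polynomials for matrix integrals \cite{BIZ,DGZ}. Its outcome can be stated without any integral.

Let $W_k(N)$ be the generating function of rooted maps of any genus whose root vertex has degree $k$, with a weight $g_l$ for each other vertex of degree $l$ and a weight $N$ for each face. Let $P_k(i,j)$ be the generating function of Motzkin paths of length $k$ from height $i$ to height $j$ that never go below $0$, with a weight $R_h$ for each down step from $h$ and a weight $S_h$ for each level step at $h$. Define the series $R_h$ ($h\geq1$) and $S_h$ ($h\geq0$) by the \emph{discrete string equations}
\begin{equation}\label{string}
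R_h=h+\sum_{l\geq2}g_l\,P_{l-1}(h,h-1),\qquad S_h=\sum_{l\geq1}g_l\,P_{l-1}(h,h).
\end{equation}
Then, for every integer $N\geq1$,
\begin{equation}\label{trace}
W_k(N)=\sum_{h=0}^{N-1}P_k(h,h).
\end{equation}
By the Euler formula, the dependence on $N$ determines the number of maps of each genus. For $4$-valent maps, \eqref{string} is the discrete Painlev\'e~I equation
\begin{equation}\label{dP}
R_h=h+g_4R_h(R_{h-1}+R_h+R_{h+1}),\qquad R_0=0.
\end{equation}

The system \eqref{string} specifies a family of decorated \emph{plane trees}. Closely related trees are central to the bijective theory of planar maps \cite{Sch,BDGcensus,BDGmobiles}. Indeed, with the term $h$ replaced by $1$, the same system counts planar maps according to distances \cite{BDGgeod,BG}. This raises the problem of finding a bijection for \eqref{trace}, that is, of encoding maps of every genus with $N$-coloured faces by these trees.

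Two cases have been understood. For maps with a single vertex, \eqref{trace} amounts to the Harer--Zagier formula \cite{HZ}, which has combinatorial proofs by Lass \cite{Lass}, Goulden and Nica \cite{GN} and Bernardi \cite{Ber}. For $N=1$, where the genus is forgotten, Fusy and Guitter \cite{FG} gave a bijection between Eulerian maps and blossoming trees, and also discussed cubic maps. They interpreted all the series $R_h$ in terms of maps with marked edges, and obtained identities between these and face-coloured maps. However, the link with face-coloured maps still came from the matrix integral. To our knowledge, no bijection was known for $N\geq2$ and an arbitrary number of vertices.

\medskip
\textbf{Contributions of this article.}
We give such a bijection, for every $N$ and for arbitrary vertex degrees, even or odd (Theorem~\ref{main}). Each non-root vertex of the map becomes a node of the same degree, and the largest colour becomes the height at which the tree is rooted. We also show bijectively that $R_N$ counts two-legged maps with $N$-coloured faces (Theorem~\ref{legs}). Equations \eqref{string}--\eqref{dP} thus become statements about maps with bijective proofs.

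Two consequences are drawn. The number of maps of genus $g$ is a sum over plane trees. Moreover, vertex-coloured maps of all genera are in bijection with \emph{planar} maps whose colours are bounded by distances.

\medskip
\textbf{Comments and related works.}
Our slide on maps is analogous to the cut-and-slide operation of Louf \cite{Louf}. There, an exploration of a planar map selects a chain of edges. These edges are opened and glued back with a shift, until the map falls into two pieces, and a leaf is created in the process. Related planar operations appear in \cite{Bet,Schabanel}. We use two slides. On maps, the chain is directed towards the faces of the largest colour, and the slide detaches one half-edge from the root vertex. Letting the number of these faces vary is what allows us to work in any genus. On trees, a step slides along a path until it turns into a vertex of degree one. The two slides create the same kind of object, so one can be undone by the other.

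The identities between generating functions behind these two slides are known. One is among the recursions for the resolvent of the Toda lattice \cite{DY}, and the other is Flaschka's Lax equation \cite{Fla}. What is new here is the bijection built from them. The root-edge decomposition that we use as an exploration is due to Tutte and to Walsh and Lehman \cite{WL}.

The higher genus bijections of \cite{CMS,Lep} are of a different nature, since they encode a map by a decorated one-face map of the same genus. The bijection of \cite{CFF} reaches plane trees, but only for one-face maps. As in \cite{Lass,GN,Ber}, our bijection does not preserve the number of faces, and the genus is recovered from the dependence on $N$. We do not treat the regular bipartite maps also considered in \cite{FG}, which belong to the two-matrix model.

\medskip
\textbf{Structure of the paper.}
Section~\ref{sec:def} contains the definitions and the statements. The bijections are described in Section~\ref{sec:bij} and proved in Section~\ref{sec:proofs}. The two consequences are derived in Section~\ref{sec:genus}, and the running time is bounded in Section~\ref{sec:time}.

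\section{Definitions and main results}\label{sec:def}

\begin{definition}
A \textbf{map} is a connected multigraph with a cyclic order (called clockwise) on the half-edges around each vertex. Equivalently, it is a cellular embedding of the graph in a closed oriented surface, which defines its faces and its genus. Every map is \textbf{rooted} at a corner. The degree of the vertex of this corner is the \textbf{root degree}, and the other vertices are called \textbf{inner}. A \textbf{leg} is an inner vertex of degree $1$. The \textbf{vertex map} has no edge, one vertex and one face.

A map is \textbf{coloured} if each face carries a non-negative integer, its colour. Adjacent faces may have the same colour. The \textbf{level} of a coloured map is its largest colour.
\end{definition}

The series $W_k(N)$ therefore counts coloured maps of root degree $k$ and level less than $N$. No restriction is put on the genus unless we say so.

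\begin{definition}\label{def:paths}
We define paths and trees by mutual recursion, all objects being finite.
\begin{itemize}
\item A \textbf{path} from $i$ to $j$ is a walk on the non-negative integers made of up steps $U$, level steps $L$ and down steps $D$. Each down step from $h$ to $h-1$ carries an $R_h$-tree, and each level step at height $h$ carries an $S_h$-tree. We write $D_r$ and $L_s$ for steps carrying the trees $r$ and $s$.
\item An \textbf{$R_h$-tree} ($h\geq1$) is either a \textbf{leaf} with a colour in $\{0,\dots,h-1\}$, or a \textbf{node} carrying a path from $h$ to $h-1$.
\item An \textbf{$S_h$-tree} ($h\geq0$) is a node carrying a path from $h$ to $h$.
\end{itemize}
The \textbf{degree} of a node is one more than the length of its path. A node of degree $1$ is called a \textbf{leg}. It is necessarily an $S_h$-tree with an empty path. The nodes and leaves of a path include those of all its subtrees.

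We write $\cP_k(i,j)$ for the set of paths of length $k$ from $i$ to $j$, and $\cP_k^\bullet(i,j)$ for the set of these paths with a marked leg. We set $\cP_k(0,-1)=\emptyset$.
\end{definition}

A path of length $k$ is a plane tree whose root has degree $k$, with the up steps as buds. Give a weight $g_l$ to each node of degree $l$. The generating functions of $R_h$-trees, of $S_h$-trees and of $\cP_k(i,j)$ are then the series $R_h$, $S_h$ and $P_k(i,j)$, since \eqref{string} restates Definition~\ref{def:paths}.

\begin{thm}\label{main}
For all $k,i\geq0$, there is an explicit bijection $\Phi$ between coloured maps of root degree $k$ and level $i$, and the set $\cP_k(i,i)$. It sends the inner vertices of the map to the nodes of the path, preserving their degrees. Both $\Phi$ and $\Phi^{-1}$ can be computed in time polynomial in $i$ and in the number of edges.
\end{thm}

\begin{thm}\label{legs}
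For all $k,N\geq1$, there is an explicit bijection between coloured maps of root degree $k$ and level less than $N$ with a marked leg, and the set $\cP_k(N,N-1)$. It sends the unmarked inner vertices to the nodes, preserving their degrees.
\end{thm}

A \textbf{two-legged map} is a map of root degree $1$ with a marked leg. An element of $\cP_1(N,N-1)$ is just an $R_N$-tree. Summing Theorem~\ref{main} over $i<N$, and taking $k=1$ in both theorems, we obtain the following.

\begin{cor}[String equations]\label{cor:string}
Formula \eqref{trace} holds. Moreover, $R_N$ is the generating function of two-legged maps with a weight $N$ per face, and $S_i$ is that of coloured maps of root degree $1$ and level $i$.
\end{cor}

\textbf{Keeping the vertices.}
Each bijection below comes with a degree-preserving one-to-one correspondence between the inner vertices (or nodes) of an object and those of its image. When the bijection creates a marked leg, this leg is left out of the correspondence. Between maps, the corners of the inner vertices correspond as well. We say that such a bijection \textbf{keeps the vertices}.

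Rooted maps and plane trees have no symmetries. Hence a bijection that keeps the vertices is also a bijection on objects with a marked inner vertex, or (between maps) with a marked corner at an inner vertex. The mark is simply carried along.

\section{The bijections}\label{sec:bij}

We first describe the exploration. We then define the slide on maps and the slide on trees, and combine them.

\subsection{The exploration}

Let $M$ be a coloured map of root degree $k\geq1$. Let $x_1,\dots,x_k$ be the half-edges of the root vertex, listed clockwise from the root corner. The \textbf{first edge} of $M$ is the edge $e$ containing $x_1$. We \textbf{remove} it as follows.

\begin{itemize}
\item[(a)] Suppose that $e$ leads to an inner vertex of degree $l$, whose other half-edges are $y_1,\dots,y_{l-1}$, clockwise from $e$. Contract $e$. The new root vertex has half-edges $y_1,\dots,y_{l-1},x_2,\dots,x_k$, and degree $k+l-2$.
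\end{itemize}
Otherwise $e$ is a loop $\{x_1,x_{a+2}\}$. Delete it, and split the root vertex into a first vertex $(x_2,\dots,x_{a+1})$ and a second vertex $(x_{a+3},\dots,x_k)$. Their degrees $a$ and $b$ satisfy $a+b=k-2$. Each has a distinguished corner, just before its first listed half-edge.
\begin{itemize}
\item[(b)] If the result is connected, the loop is \textbf{non-separating}. We root the result at the second vertex. The first vertex becomes an inner vertex with a marked corner.
\item[(c)] Otherwise the loop is \textbf{separating}, and the result is an ordered pair $(X,Y)$ of rooted maps, its two \textbf{sides}. Either side may be the vertex map. We write $M=\join(X,Y)$.
\end{itemize}

\begin{lem}\label{lem:tutte}
For $k\geq1$, removing the first edge is a bijection from coloured maps of root degree $k$ onto the disjoint union of the following families:
\begin{itemize}
\item[(a)] pairs formed by an integer $l\geq1$ and a coloured map of root degree $k+l-2$;
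\item[(b)] coloured maps of root degree $b$ with a marked corner at an inner vertex of degree $a$, where $a+b=k-2$;
\item[(c)] ordered pairs of coloured maps whose root degrees sum to $k-2$.
\end{itemize}
The faces and their colours are preserved.
\end{lem}

\begin{proof}
In each case, the original list of half-edges and the position of $e$ can be read from the result, and every element of the three families is obtained.

The faces are the cycles of $\sigma\alpha$, where $\sigma$ is the clockwise rotation around vertices and $\alpha$ exchanges the two halves of each edge. In all three cases, the new product is obtained by erasing the two halves of $e$ from these cycles. A cycle that becomes empty corresponds to the face of a vertex map.
\end{proof}

Repeated removal of the first edge is a depth-first exploration of the map. The loops met along the way play the role of the discoveries of \cite{Louf}.

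\subsection{Cut-and-slide on maps}

In this subsection we fix $i\geq0$, and all colours are at most $i$. A map is \textbf{red} if its level is $i$, and \textbf{pale} otherwise.

\begin{definition}
A \textbf{signed map} is either a red map, or a pale map together with a sign $+$ or $-$. A \textbf{cut map} of degree $k$ is one of the following:
\begin{itemize}
\item a signed map of root degree $k$ with a marked leg;
\item a pair $(Y,Z)$ of red maps, of root degrees $k$ and $1$ respectively.
\end{itemize}
Its \textbf{main component} is the signed map in the first case and $Y$ in the second. The first edge of a cut map is that of its main component.
\end{definition}

The signs record on which side of a loop the red faces were found.

\begin{sorting}
Let $(X,Y)$ be an ordered pair of maps, at least one of which is red. To \textbf{sort} it, leave it unchanged if both are red, replace it by $(X^+,Y)$ if $X$ is pale, and replace it by $(Y^-,X)$ if $Y$ is pale. This is a bijection onto the pairs formed by a signed map and a red map.
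\end{sorting}

\begin{bij}\label{bij:maps}
Let $M$ be a red map of root degree $k+1$. We define a cut map $\Psi(M)$ of degree $k$. If $k=0$, it is the pair formed by the red vertex map and $M$. If $k\geq1$, remove the first edge of $M$, and distinguish the three cases of Lemma~\ref{lem:tutte}.

\smallskip
\textbf{(a)} We get an integer $l$ and a red map $M'$. Compute $\Psi(M')$. Apply the inverse of removal (a) to its main component, with the same $l$.

\smallskip
\textbf{(b)} We get a red map $M'$ with a marked corner $c$. Compute $\Psi(M')$, carrying $c$ along.
\begin{itemize}
\item[(b1)] If $c$ lies in the main component, apply the inverse of removal (b) to this component.
\item[(b2)] Otherwise $\Psi(M')$ is a pair $(Y,Z)$ and $c$ lies in $Z$. Reroot $Z$ at $c$ and mark its former root vertex, which is now a leg. Call the result $Z'$, and output $\join(Z',Y)$.
\end{itemize}

\textbf{(c)} We get two sides. Sort them into a signed map $X$ and a red map $Y$.
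\begin{itemize}
\item[(c1)] If $Y$ is the vertex map, output $X$ with a new marked leg, attached by a new first edge.
\item[(c2)] If $\Psi(Y)$ is a pair $(Y',Z)$, apply the inverse of sorting to $(X,Y')$ and join the two maps obtained. Output the pair formed by this map and $Z$.
\item[(c3)] If $\Psi(Y)$ is a signed map $Y'$ with a marked leg, output $\join(X,Y')$ or $\join(Y',X)$. If both maps are red, choose the first order. If not, look at the sign of $X$ when $X$ is pale, and at the sign of $Y'$ otherwise. Choose the first order for $+$ and the second for $-$. When both maps are pale, the output receives the sign of $Y'$.
\end{itemize}
\end{bij}

In words, the exploration heads for the red faces. It stops in one of two ways: at a loop enclosing a red face of degree one, which is traded for a leg, or at a root of degree one, where a piece falls off. The edges met on the way are then glued back around a root vertex with one half-edge fewer.

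\begin{prop}\label{prop:maps}
For $k\geq0$, the mapping $\Psi$ is a bijection from red maps of root degree $k+1$ onto cut maps of degree $k$. It keeps the vertices and preserves the total number of edges.
\end{prop}

\subsection{Sliding a step through a tree}

\begin{rotation}
Fix $h\geq0$. Consider triples $(\pi_1,r,\pi_2)$, where $\pi_1$ is a path from $h+1$ to $h+1$ that never goes below $h+1$, $r$ is an $R_{h+1}$-tree, and $\pi_2$ is any path from $h$ to $h$. Here the condition on $\pi_1$ concerns its own steps, not its subtrees. The three words
\[
\pi_1\,D_r\,\pi_2,\qquad \pi_2\,U\,\pi_1\,D_r,\qquad D_r\,\pi_2\,U\,\pi_1
\]
describe, each exactly once:
\begin{enumerate}
\item the paths from $h+1$ to $h$ (cut at the first visit to $h$);
\item the paths from $h$ to $h$ that end with a down step (cut at the last visit to $h$ before the end);
\item the paths from $h+1$ to $h+1$ that begin with a down step (cut at the last visit to $h$).
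\end{enumerate}
We call \textbf{rotations} the resulting bijections between these three families. They do not modify the trees carried by the steps.
\end{rotation}

The next two operations are defined in terms of each other.

\begin{bij}\label{bij:trees}
\textbf{Sliding.} Take a path whose last step is a down step, and call it the \emph{moving step}. As long as the moving step is not the first step, apply the following rules to it and to the step on its left. Below, $h$ is the height at the start of these two steps.

\begin{itemize}
\item[(DD)] If the two steps are down steps, change nothing. The left one becomes the moving step.

\item[(UD)] If they are $UD_r$, then $r$ is an $R_{h+1}$-tree.
\begin{itemize}
\item If $r$ is a leaf of colour $c<h$, replace them by $D_{r'}U$, where $r'$ is a leaf of colour $c$.
\item If $r$ is a leaf of colour $h$, replace them by one level step carrying a new marked leg, and stop.
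\item If $r$ is a node, \emph{lower} its path (see below), and put the result back on the node. If the new path goes from $h$ to $h-1$, the node is an $R_h$-tree $r'$, and we replace the two steps by $D_{r'}U$. Otherwise it is an $S_h$-tree $s$ with a marked leg. In that case, replace them by $L_s$ and stop.
\end{itemize}

\item[(LD)] If they are $L_sD_r$, let $\pi$ be the path carried by the node $s$, and \emph{slide} the path $\pi D_r$.
\begin{itemize}
\item If the result has no marked leg, it reads $D_{r'}\pi'$. Put $\pi'$ on the node to form an $S_{h-1}$-tree $s'$, and replace the two steps by $D_{r'}L_{s'}$.
\item Otherwise, put the whole result on the node to form an $R_h$-tree $r'$ with a marked leg. Replace the two steps by $D_{r'}$ and stop.
\end{itemize}
\end{itemize}
When rule (UD) or (LD) does not stop, $D_{r'}$ is the new moving step.

\smallskip
\textbf{Lowering.} Take a path from $h+1$ to $h$. Rotate it into a path from $h$ to $h$ ending with a down step, and slide it. If the result has a marked leg, output it. Otherwise it begins with a down step. Rotate it into a path from $h$ to $h-1$, and output this path.
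\end{bij}

\begin{prop}\label{prop:trees}
Sliding and lowering terminate and keep the vertices.
\begin{enumerate}
\item Sliding is a bijection from the paths of $\cP_{k+1}(i,j)$ that end with a down step onto the disjoint union of $\cP_k^\bullet(i,j)$ and of the set of paths of $\cP_{k+1}(i,j)$ that begin with a down step.
\item Lowering is a bijection
\begin{equation}\label{lower}
\cP_k(h+1,h)\longrightarrow\cP_k(h,h-1)\ \sqcup\ \cP_k^\bullet(h,h).
\end{equation}
\end{enumerate}
\end{prop}

Lowering a path repeatedly, until a marked leg appears, gives for every $N\geq0$ a bijection
\begin{equation}\label{descent}
\Delta_N:\ \cP_k(N,N-1)\longrightarrow\bigsqcup_{h=0}^{N-1}\cP_k^\bullet(h,h).
\end{equation}
This follows from \eqref{lower} by induction on $N$, because $\cP_k(0,-1)$ is empty. We call $\Delta_N$ the \textbf{descent}.

\subsection{From maps to trees}

\begin{bij}\label{bij:main}
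Let $M$ be a coloured map of root degree $k$ and level $i$.

If $k=0$, then $\Phi(M)$ is the empty path at height $i$.

If $k=1$, contract the first edge, which leads to an inner vertex $v$. This gives a map $M'$ of level $i$. Then $\Phi(M)$ is one level step, carrying a node that stands for $v$ and whose path is $\Phi(M')$.

If $k\geq2$, compute $\Psi(M)$, with $i$ as the red colour. There are three cases.
\begin{itemize}
\item \textbf{Level step.} If $\Psi(M)$ is a pair $(Y,Z)$, output the concatenation $\Phi(Y)\Phi(Z)$.
\item \textbf{Down step.} Suppose that $\Psi(M)$ is a map $M'$ with a marked leg, which is red or has the sign $+$. Forget the sign and compute $\Phi(M')$, carrying the mark along. Apply $\Delta_{i+1}^{-1}$ to get a path from $i+1$ to $i$. Rotate it into a path from $i$ to $i$ ending with a down step.
\item \textbf{Up step.} Suppose that $\Psi(M)$ is a map $M'$ with a marked leg and the sign $-$. Compute $\Phi(M')$ in the same way. Apply $\Delta_i^{-1}$ to get a path from $i$ to $i-1$, and append an up step.
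\end{itemize}
\end{bij}

\begin{example}
Take $k=4$ and $i=0$, with no inner vertex. We write $D_c$ for a down step carrying a leaf of colour $c$. The three maps are sent to the three paths as follows:
\[
\{x_1x_2,x_3x_4\}\mapsto UD_0UD_0,\qquad
\{x_1x_4,x_2x_3\}\mapsto UUD_0D_0,\qquad
\{x_1x_3,x_2x_4\}\mapsto UUD_1D_0 .
\]
Let us follow the last map, which lies on the torus. By case (b2), $\Psi$ turns it into a planar map of root degree $3$, whose first edge is a loop with a leg $v$ on its first side. By case (c1), a second application gives a root of degree $2$ with two legs $v'$ and $v$. The image of this last map under $\Phi$ is $L_{v'}L_v$. Sliding backwards from $v'$ gives $UL_vD_0$. Sliding backwards from $v$, which now lies at height $1$, gives $UUD_1D_0$.
\end{example}

\begin{rem}
Put $B_k=W_k(i+1)-W_k(i)$. Proposition~\ref{prop:maps} then reads
\[
B_{k+1}=\frac{\partial}{\partial g_1}\bigl(W_k(i+1)+W_k(i)\bigr)+B_kB_1 .
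\]
Let $Q$ be the tridiagonal matrix $(P_1(i,j))_{i,j\geq0}$, and let $Q_-$ be its strictly lower part. Proposition~\ref{prop:trees} reads $Q^kQ_-=Q_-Q^k+\partial Q^k/\partial g_1$. These are the two identities mentioned in the introduction. Neither is assumed below.
\end{rem}

\section{Proofs}\label{sec:proofs}

\begin{proof}[Proof of Proposition~\ref{prop:maps}]
For $k=0$ the statement is clear: the vertex map has no leg, and there is exactly one red vertex map. For $k\geq1$ we use induction on the number of edges, for all root degrees at once.

Every recursive call is made on a red map with fewer edges and with positive root degree. Indeed, the root degree is $k+l-1\geq1$ in case (a). It is positive in case (b) because the map is connected and has an inner vertex. In case (c), the vertex map is treated separately in (c1).

Each case puts back exactly one edge, so the total number of edges is preserved. The inner vertices are kept by induction, except for the vertex contracted in case (a). That vertex is recreated with the same degree, and its corners are matched by their positions relative to the first edge.

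We now partition the cut maps of degree $k$ into six classes, and show that each case of Bijection~\ref{bij:maps} is a bijection onto the corresponding class.

\begin{center}
\begin{tabular}{c|p{0.78\textwidth}}
case & class of cut maps\\ \hline
(a) & the first edge leads to an inner vertex other than the marked leg\\
(c1) & the first edge leads to the marked leg\\
(b1) & the first edge is a non-separating loop\\
(c2) & the first edge is a separating loop, and the cut map is a pair\\
(b2) & the first edge is a separating loop with two red sides, and there is a marked leg on the first side\\
(c3) & the first edge is a separating loop, there is a marked leg, and the cut map is not in the class (b2)
\end{tabular}
\end{center}

Recall that removing or restoring the first edge preserves the faces. In particular, it does not affect whether a component is red or pale.

\emph{Case (a).} For each $l\geq1$, the map $M'$ ranges over all red maps of root degree $k+l-1$. By induction, $\Psi(M')$ ranges over all cut maps of degree $k+l-2$. By Lemma~\ref{lem:tutte}, these correspond exactly to the cut maps of degree $k$ whose first edge leads to an unmarked inner vertex of degree $l$.

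\emph{Case (b).} By Lemma~\ref{lem:tutte}, $M'$ ranges over all red maps of root degree $b+1$ with a marked corner at an inner vertex of degree $a$, where $a+b=k-2$. Since $\Psi$ keeps the vertices, $\Psi(M')$ ranges over all cut maps of degree $b$ with a marked corner $c$ at an inner vertex of degree $a$ other than the marked leg.

Those with $c$ in the main component correspond to the class (b1), by Lemma~\ref{lem:tutte}. The others are the pairs $(Y,Z)$ with $c$ in $Z$. Rerooting is a bijection between red maps of root degree $1$ with a marked corner at an inner vertex of degree $a$, and red maps of root degree $a$ with a marked leg. Hence $(Z',Y)$ ranges over all ordered pairs of red maps with root degrees summing to $k-2$ and a marked leg in the first one. Joining them gives the class (b2).

\emph{Case (c).} After sorting, $(X,Y)$ ranges over all pairs formed by a signed map and a red map, with root degrees summing to $k-1$.

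If $Y$ is the vertex map, then $X$ is an arbitrary signed map of root degree $k-1$. This gives the class (c1).

Otherwise, by induction, $(X,\Psi(Y))$ ranges over all pairs formed by a signed map of root degree $a$ and a cut map of degree $b$, where $a+b=k-2$.

Suppose first that $\Psi(Y)=(Y',Z)$. The inverse of sorting turns $(X,Y')$ into an arbitrary ordered pair with at least one red member. Joining gives an arbitrary red map of root degree $k$ whose first edge is a separating loop. Together with $Z$, this is the class (c2).

Suppose finally that $\Psi(Y)=Y'$ has a marked leg. Consider a cut map with a marked leg whose first edge is a separating loop. It is determined by its side $X$ without the mark, its side $Y'$ with the mark, the order of these two sides, and a sign if both are pale. We compare these data with the signs carried by $X$ and $Y'$ in the construction.
\begin{itemize}
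\item If both sides are red, there is no sign. Case (c3) produces the order $(X,Y')$, and the other order is the class (b2).
\item If exactly one side is pale, there is one sign, and it encodes the order.
\item If both sides are pale, there are two signs. The sign of $X$ encodes the order, and the sign of $Y'$ is the sign of the cut map.
\end{itemize}
Thus case (c3) is a bijection onto the last class.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:trees}]
We use induction on the number $p$ of nodes, not counting the marked leg. Lowering is a slide composed with rotations, so the first statement for $p$ nodes implies the second for $p$ nodes. We may therefore assume both statements for fewer than $p$ nodes, and prove the first one for $p$ nodes.

\emph{Paths of length two.} We claim that, for at most $p$ nodes and for all $h,h'\geq0$, the rules define a bijection from
\begin{itemize}
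\item the paths of length $2$ from $h$ to $h'$ that end with a down step
\end{itemize}
onto the disjoint union of
\begin{itemize}
\item the paths of length $2$ from $h$ to $h'$ that begin with a down step, and
\item the paths of length $1$ from $h$ to $h'$ with a marked leg.
\end{itemize}
All three sets are empty unless $h'\in\{h,h-1,h-2\}$, since an up step carries no tree. For $h'=h-2$, the claim is trivial and is rule (DD).

For $h'=h$, we must match $R_{h+1}$-trees with the union of the $R_h$-trees (there are none if $h=0$) and the $S_h$-trees with a marked leg. The leaves of colours $0,\dots,h-1$ are matched with the $R_h$-trees that are leaves. The leaf of colour $h$ is matched with the $S_h$-tree reduced to the marked leg. It remains to consider a node of degree $l$. Its path is an arbitrary element of $\cP_{l-1}(h+1,h)$, with fewer than $p$ nodes. By \eqref{lower}, it is matched with an element of $\cP_{l-1}(h,h-1)$ or of $\cP_{l-1}^\bullet(h,h)$. The first set gives the $R_h$-trees whose top node has degree $l$. The second gives the $S_h$-trees whose top node has degree $l$ and whose marked leg is another node. Every target is reached exactly once, and this is rule (UD).

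For $h'=h-1$, the path is $L_sD_r$, where $s$ is a node of some degree $l$ carrying a path $\pi$. Then $\pi D_r$ is an arbitrary path of $\cP_l(h,h-1)$ ending with a down step, and it has fewer than $p$ nodes. By induction, sliding matches it either with a path $D_{r'}\pi'$, where $r'$ is an $R_h$-tree and $\pi'\in\cP_{l-1}(h-1,h-1)$, or with an element of $\cP_{l-1}^\bullet(h,h-1)$. As $l$ varies, the first outcome gives every path $D_{r'}L_{s'}$ exactly once. The second gives every $R_h$-tree with a marked leg exactly once, because the top of an $R_h$-tree is never a leg. This is rule (LD), and the claim is proved.

In each rule, the top node keeps its degree, and the other nodes are kept by induction.

\emph{Longer paths.} We now use induction on $k$. For $k=0$, sliding does nothing and $\cP_0^\bullet(i,j)$ is empty, so the statement holds. For $k\geq1$, write the path as $\pi xD$, where $x$ is one step. By the claim, the rule applied to $xD$ is a bijection onto the union of two sets. The first consists of the paths of $\cP_k^\bullet(i,j)$ whose marked leg lies in the last step. The second consists of the paths $\pi D'x'$ of $\cP_{k+1}(i,j)$ whose penultimate step is a down step.

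In the second set, the process continues by sliding $\pi D'$, with $x'$ unchanged. By induction on $k$, this is a bijection onto the union of the paths of $\cP_k^\bullet(i,j)$ whose marked leg does not lie in the last step, and of the paths of $\cP_{k+1}(i,j)$ that begin with a down step. Together, these three sets form the announced image.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The running time is treated in Section~\ref{sec:time}. Define the \emph{size} of a map as the sum of its vertex degrees. Define the size of a path as its length plus the sum of the degrees of its nodes. We prove that $\Phi$ is a size-preserving bijection that keeps the vertices. The induction is on the size, then on the root degree $k$, for all levels at once.

For $k=0$, there is one object on each side.

For $k=1$, Lemma~\ref{lem:tutte} identifies $M$ with an integer $l\geq1$ and a map of level $i$, root degree $l-1$ and smaller size. On the other side, an element of $\cP_1(i,i)$ is a node of some degree $l$ carrying an element of $\cP_{l-1}(i,i)$. The induction hypothesis matches these two descriptions.

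Let $k\geq2$. By Proposition~\ref{prop:maps}, $\Psi(M)$ ranges over all cut maps of degree $k-1$. We split them into three families.

The first consists of the pairs $(Y,Z)$ of maps of level $i$ and root degrees $k-1$ and $1$. Both have positive size, so both are smaller than $M$. By induction, they correspond to the elements of $\cP_{k-1}(i,i)\times\cP_1(i,i)$. These are the paths of $\cP_k(i,i)$ that end with a level step.

The second consists of the maps with a marked leg that are red or have the sign $+$. After forgetting the sign, these are all maps of root degree $k-1$ and level at most $i$ with a marked leg. They have the same size as $M$ and a smaller root degree. By induction, and because $\Phi$ keeps the vertices, they correspond to $\bigsqcup_{h\leq i}\cP_{k-1}^\bullet(h,h)$. By \eqref{descent} and a rotation, this set corresponds to the paths of $\cP_k(i,i)$ that end with a down step.

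The third consists of the maps with a marked leg and the sign $-$. These are all maps of root degree $k-1$ and level less than $i$ with a marked leg. In the same way, they correspond to $\cP_{k-1}(i,i-1)$, hence to the paths of $\cP_k(i,i)$ that end with an up step.

Every path of $\cP_k(i,i)$ is thus obtained exactly once. In the last two cases, the leg created by $\Psi$ is the one removed by the inverse descent, and it is replaced by one step of the path. So the size is preserved and the inner vertices of $M$ are kept.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{legs}]
By Theorem~\ref{main}, these maps correspond to $\bigsqcup_{h<N}\cP_k^\bullet(h,h)$. It remains to apply $\Delta_N^{-1}$.
\end{proof}

\section{Controlling the genus}\label{sec:genus}

Call \textbf{free tree} an $R_0$-tree in the variant of Definition~\ref{def:paths} where heights range over $\mathbb Z$ and leaves are uncoloured. The \textbf{height} of a leaf is the integer $h$ for which it plays the role of an $R_h$-tree. Let $e_j(T)$ be the $j$-th elementary symmetric polynomial in the heights of the leaves of $T$.

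\begin{cor}\label{cor:genus}
Fix a finite multiset of positive integers. The number of two-legged maps of genus $g$ whose unmarked inner vertices have these degrees is $\sum_T e_{2g}(T)$, where $T$ ranges over the free trees whose nodes have these degrees.
\end{cor}

\begin{proof}
Let the degrees be $l_1,\dots,l_p$, and put $q=1+\sum_j(l_j/2-1)$. By the Euler formula, a two-legged map of genus $g$ with these degrees has $q-2g$ faces.

A free tree with these degrees has $q$ leaves. Indeed, let $u$, $d$ and $q'$ be its total numbers of up steps, down steps and leaves, and let $p'$ be the number of nodes whose path descends by one. Then $d-u=p'$ and $d+1=q'+p'$, so $u=q'-1$. Counting the steps together with the top of the tree gives $1+\sum_j(l_j-1)=u+q'+p$. Hence $q'=q$.

Fix $N\geq1$, and add $N$ to all heights of a free tree $T$. If no height is negative, we obtain the shape of an $R_N$-tree. Its leaves can be coloured in $\prod(N+h)$ ways, the product being over the original leaf heights $h$.

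If some height is negative, consider a path that reaches a negative height and is as close as possible to the top of the tree. It starts at a non-negative height, so it has a down step from $0$. The tree on this step contains a leaf of height $0$: either it is such a leaf, or its path has a down step from $0$, and we repeat the argument. In this case $\prod(N+h)=0$.

Corollary~\ref{cor:string} therefore gives, for every $N\geq1$,
\[
\sum_M N^{\,q-2\,\mathrm{genus}(M)}=\sum_T\prod(N+h)=\sum_T\sum_{j}e_j(T)\,N^{q-j}.
\]
Both sides are polynomials in $N$, and we compare their coefficients.
\end{proof}

For instance, \eqref{dP} gives $R_N=N+3g_4N^2+g_4^2(18N^3+6N)+\cdots$. Among the two-legged maps with two $4$-valent vertices, $18$ are planar and $6$ lie on the torus.

\medskip
The trees themselves encode planar maps. We use the bijection of Bouttier, Di Francesco and Guitter \cite{BDGmobiles}, in its formulation by paths \cite{BG}. Fix $k\geq1$ and write $d$ for the graph distance. Consider planar maps rooted in a face of degree $k$, with a pointed vertex $o$ and labels $\ell(v)=\ell(o)+d(o,v)$, where $\ell(o)$ is a non-negative integer. These are in bijection with the paths of length $k$ with equal endpoints and uncoloured leaves, in such a way that:
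\begin{itemize}
\item the heights of the path are the labels around the root face, read from the root corner;
\item the other faces correspond to nodes of the same degree;
\item the vertices $v\neq o$ correspond to the leaves, the leaf of $v$ having height $\ell(v)$.
\end{itemize}
Applying Theorem~\ref{main} to the dual map and composing with this bijection, we obtain the following.

\begin{cor}\label{cor:planar}
For $k\geq1$ and $i\geq0$, there is a bijection preserving the face degrees between:
\begin{itemize}
\item maps of any genus, rooted in a face of degree $k$, whose vertices are coloured by non-negative integers with maximum $i$;
\item planar maps, rooted in a face of degree $k$, with a pointed vertex $o$ at distance at most $i$ from the root vertex $\rho$, in which every vertex $v\neq o$ carries a non-negative integer smaller than $i-d(o,\rho)+d(o,v)$.
\end{itemize}
\end{cor}

For $i=0$ we have $o=\rho$. The number of rooted maps of all genera with given face degrees is then the sum of $\prod_{v\neq\rho}d(\rho,v)$ over the rooted planar maps with the same face degrees.

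\section{Running time}\label{sec:time}

Let $M$ have $n\geq1$ edges and level $i$. We bound the three layers of the construction, which completes the proof of Theorem~\ref{main}.

\emph{Calls to $\Phi$.} Let $\kappa(M)$ be the sum of $2\deg(v)-1$ over the vertices of positive degree, so that $\kappa(M)\leq4n$. A call with root degree at least $2$ replaces the root vertex by two vertices of positive degree, with the same total degree. This lowers the total value of $\kappa$ by one. A call with root degree $1$ contracts an edge, which also lowers $\kappa$. Hence there are at most $4n$ calls with positive root degree. Each uses $\Psi$ at most once and an inverse descent at most once.

\emph{The slide on maps.} The recursion defining $\Psi$ makes at most one recursive call, on a map with fewer edges. Its depth is at most $n$. The work at each stage consists of a connectivity test, a search for red faces and local changes.

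\emph{The descent.} Assign the height $h$ to the top node of an $S_h$-tree, and the height $h-\frac12$ to the top node of an $R_h$-tree. In a descent $\Delta_N$ with $N\leq i+1$, there are at most $2n$ nodes and at most $2n$ steps in total. So all these heights are half-integers or integers in $[0,\,i+1+2n]$.

Rotations do not change the height of any node. Each recursive call in rule (UD) or (LD) is attached to a node, whose height it strictly decreases, and no rule increases the height of a node. A descent therefore makes $O(n(n+i))$ recursive calls, in addition to its at most $i+1$ outermost lowerings. Apart from its own recursive calls, each of them applies $O(n)$ rules.

Finally, the proofs of Section~\ref{sec:proofs} show how to recognise from its output which case each operation used. The inverse operations thus perform the same elementary steps in reverse order. Hence $\Phi$ and $\Phi^{-1}$ both run in time polynomial in $n$ and $i$.

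\end{document}
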